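# Stable Multiply Wound Vortices in SO(5) Superconductivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the SO(5) model a superconducting vortex may have an antiferromagnetic core. Here the ungauged model is studied with general quartic couplings, near the first-order boundary between the two phases. In an open region adjoining the SO(5) point, vortices of every winding number are proved to have antiferromagnetic cores. They are stable against arbitrary infinitesimal deformations up to a critical winding number, and unstable beyond it. The critical number is found asymptotically, with its exact coefficient. On the phase boundary all winding numbers are stable at once.

## 1 Introduction

Superconductivity and antiferromagnetism occur side by side in many materials, and Zhang [1] proposed to regard their order parameters as parts of one five-component vector. One consequence, pointed out by Arovas et al. [2], is that a vortex can expel the first kind of order from its core and replace it with the second. MacKenzie and Cline [3] considered the general quartic potential without a gauge field. They found such a core numerically for unit winding, and asked which couplings produce it.

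For equal quartic couplings, Alama, Bronsard and Giorgi [4] proved that antiferromagnetic cores appear beyond a threshold. In the ungauged limit they also proved uniqueness, and stability against rotationally symmetric perturbations. Ignat and Nguyen [5] proved stability without symmetry for unit winding, in a related model on a ball.

Higher winding numbers would be expected to split, since ungauged vortices of like sign repel. With a single field they always do [6]. Indeed, Liu and Zhao [7] have shown that the only stable nonconstant solutions with modulus tending to one are the unit vortices. Numerical work indicates that a filled core can favour higher winding when there is a gauge field [8,9], or a trap and a fixed number of core particles [10]. Thick filled cores have also been described as drops with a surface tension [11]. I know of no proof that a multiply wound vortex is stable in the model of [3], which has no gauge field, trap or particle-number constraint.

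In this work the model will be put in a convenient form, and the stable winding numbers near the phase boundary will be determined. Several tools are borrowed: the use of translation modes to factorize the second variation [5,12], the lower bound for wall energies [13], and the maximum-principle estimate of a stiff potential [14]. The main new steps are a sum-of-squares identity for the splitting modes and an estimate uniform in the winding number. No numerical input is used.

## 2 The SO(5) Model

### 2.1 Superconductivity and antiferromagnetism

The fields are a complex scalar $\phi$ and a real triplet $\vec n$ on the plane. With $f=|\phi|$ and $n=|\vec n|$, the potential of [3] is
$$V=-\tfrac12m_1^2f^2+\tfrac14\lambda_1f^4-\tfrac12m_2^2n^2+\tfrac14\lambda_2n^4+\tfrac12\lambda_3f^2n^2+\text{const}.$$
Put
$$\alpha=\frac{\lambda_3}{\lambda_1},\quad \beta=\frac{m_2^2}{m_1^2},\quad \gamma=\frac{\lambda_2}{\lambda_1},\qquad g=\alpha-\beta,\quad \mu=\frac{\gamma-\beta^2}{g}.$$
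The conditions imposed in [3] for a superconducting ground state are exactly $g>0$ and $\mu>0$. We also allow $\mu=0$. Measuring fields in units of $m_1/\sqrt{\lambda_1}$ and lengths in units of $1/(m_1\sqrt g)$, the energy becomes
$$E=\int d^2x\,\Big\{\tfrac12|\nabla\phi|^2+\tfrac12|\nabla\vec n|^2+W\Big\},\qquad W=\frac{S^2}{4g}+\frac{f^2n^2}2+\frac{\mu n^4}4,$$
where $S=f^2+\beta n^2-1$. Write $\Lambda=S/g$. The Hessian of $W(f,n)$, evaluated on $\zeta=(u,v)$, is
$$W''(\zeta)=\frac2g(fu+\beta nv)^2+\Lambda(u^2+\beta v^2)+n^2u^2+f^2v^2+4fnuv+3\mu n^2v^2. \tag{1}$$
Its mixed entry $W_{fn}=2\alpha fn/g$ is nonnegative.

### 2.2 Phase coexistence

The superconducting state $(f,n)=(1,0)$ has $W=0$. The antiferromagnetic state $(0,\sqrt{\beta/\gamma})$ has
$$W=P\equiv\mu/4\gamma .$$
The two phases therefore coexist at $\mu=0$. The SO(5) point is $\beta=\gamma=1$, $g=0$. The equal-coupling family $\alpha=\gamma=1$ has $\mu=1+\beta$, so it lies outside the region of small $\mu$ considered here.

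For $0\le f\le1$ we shall use
$$W\ge cf^2(1-f^2)^2,\qquad\text{and, for small }\mu,\qquad W\ge\min\{P,\;c(1-f^2)^2\}. \tag{2}$$
Here $c>0$ is uniform for bounded $g$ and for $\beta$ in a compact subset of $(0,\infty)$. For the first bound, note that either $|S|\ge(1-f^2)/2$ or $\beta n^2\ge(1-f^2)/2$. For the second, minimizing over $n^2$ gives
$$W\ge P+\frac{f^2}{4\gamma}\big[2\beta(1-f^2)-gf^2-\mu(2-f^2)\big].$$
This handles small $f$, and the first bound handles the rest.

Let $\sigma(\beta,g)>0$ be the wall tension at $\mu=0$. It is the infimum of $\int[\frac12(f'^2+n'^2)+W]\,dx$ over paths joining the two phases. For $g=0$ we confine the path to the ellipse $S=0$ and take $W=f^2n^2/2$. Integrating $\sqrt{2W}$ along the ellipse gives
$$\sigma(\beta,0)=\frac{1+\sqrt\beta+\beta}{3\beta(1+\sqrt\beta)},\qquad \sigma(1,0)=\frac12 .$$

## 3 Vortices in the SO(5) Model

Take $\phi=f(r)e^{id\theta}$ and $\vec n=n(r)\vec n_0$, with $d\ge1$ and $\vec n_0$ a fixed unit vector. Write $T=(f',n')$. After the logarithmic divergence is subtracted, $E/2\pi$ is
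$$I_\ell=\int_0^\infty\big(\tfrac12|T|^2+W\big)\,r\,dr+\frac{d^2}2\int_0^\infty\big(f^2-\mathbf 1_{r>\ell}\big)\frac{dr}r .$$
The radius $\ell$ affects only an additive constant. We minimize over profiles which tend to $(1,0)$ and for which the first integral is finite.

By a *vortex* we mean any minimizer with $f\ge0$ nondecreasing and $n\ge0$ nonincreasing. It is *stable* if the second variation of $E$ is nonnegative for every smooth compactly supported perturbation of $(\phi,\vec n)$. No symmetry or constraint is imposed on the perturbation.

**Theorem.** *For all $\beta>0$, $g>0$ and $\mu\ge0$, vortices exist for every $d$, and those with $d=1$ are stable.*

*Fix $\beta_0>0$, $g_0\ge0$ and $0<\varepsilon<1$. Set $\sigma=\sigma(\beta_0,g_0)$ and*
$$d_*^2=\frac{3\sigma^2}{2P}\qquad(d_*=\infty\text{ if }\mu=0).$$
*There are $\kappa>0$ and $d_0$, **with $d_0=1$ if $g_0=0$**, such that the following holds. If $g>0$, $|\beta-\beta_0|+|g-g_0|<\kappa$ and $0\le\mu<\kappa$, then every vortex with $d\ge d_0$*

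*(a) has an antiferromagnetic core, with $1-\varepsilon<\beta n(0)^2\le1$;*

*(b) is stable if $d\le(1-\varepsilon)d_*$;*

*(c) is unstable if $d\ge(1+\varepsilon)d_*$.*

Near the SO(5) point the critical winding number is thus
$$d_*\simeq\sqrt{\frac{3(\alpha-\beta)}{2(\gamma-\beta^2)}} .$$
In particular, for any $D$, an open set of the couplings allowed in [3] supports stable vortices of all windings $1,\dots,D$.

The value of $d_*$ is the one suggested by a capillary picture, as in Rayleigh's problem of a charged drop. A thin wall sits at the radius $R$ where $\sigma R+PR^2=d^2/2$, and it resists elliptic deformation when $3\sigma R>d^2$. This picture is only a guide. The derivation below does not assume it, and also covers small $d$, where the wall is not thin.

### 3.1 The profiles

Replacing $f$ by $\min(|f|,1)$ and $n$ by $\min(|n|,\sqrt{\beta/\gamma})$ does not raise $I_\ell$.

Next replace $1-f$ and $n$, which belong to $H^1(\mathbb R^2)$, by their symmetric decreasing rearrangements. Rearrangement preserves integrals of functions of a single field, does not raise Dirichlet integrals, and does not lower the integral of a product of two nonnegative functions [15]. The product terms in the energy are $-\alpha(1-f^2)n^2/2g$ and $-d^2(1-f^2)/2r^2$, where the weight $r^{-2}$ is first truncated. Both have a negative sign, so it suffices to consider monotone profiles.

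Let $R(t)$ be the radius at which $f$ reaches $t$. Then
$$I_\ell=\int\big(\tfrac12|T|^2+W\big)r\,dr-d^2\int_0^1t\log\frac{R(t)}\ell\,dt. \tag{3}$$
Put $\rho(t)=R(t)/d^2$. Using $\frac12f'^2+W\ge\sqrt{2W}f'$ and (2), we get
$$I_{d^2}\ge d^2\int_0^1t\,\big[c(1-t^2)\rho-\log\rho\big]dt .$$
Half of the linear term absorbs the logarithm, since $a\rho-\log\rho\ge1+\log a$. As $\rho$ is monotone, it follows that
$$I_{d^2}\le Cd^2\quad\Longrightarrow\quad c_t\le R(t)/d^2\le C'(1-t)^{-2},\qquad c_t>0. \tag{4}$$

A monotone minimizing sequence therefore has bounded $\int(|T|^2+W)r\,dr$, and a subsequence converges locally uniformly. The limit has $f\to1$ by (4), and $n\to0$ because $W$ is integrable. Fatou's lemma, with the upper bound in (4), shows that it is a minimizer. This proves existence.

A vortex solves
$$\Delta f-\frac{d^2}{r^2}f=f(\Lambda+n^2),\qquad \Delta n=n(\beta\Lambda+f^2+\mu n^2). \tag{5}$$
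The fields are bounded and have finite energy near the origin, so they are smooth there. Also $0<f\le1$ for $r>0$, and $\beta n^2\le\beta^2/\gamma\le1$. Differentiating (5) gives
$$\mathcal LT=-\frac T{r^2}+\Big(\frac{2d^2f}{r^3},0\Big),\qquad \mathcal L=-\Delta+\operatorname{diag}\Big(\frac{d^2}{r^2},0\Big)+W''. \tag{6}$$
Since $W_{fn}\ge0$, the strong maximum principle gives $f'>0$. It also gives $n>0$ and $n'<0$, unless $n\equiv0$.

Multiplying (5) by $r^2T$ and integrating gives the virial identities
$$r^2|T|^2=d^2f^2+2r^2W-4\int_0^rW\,r\,dr,\qquad \int_0^\infty W\,r\,dr=\frac{d^2}4 . \tag{7}$$
The second follows from the first along radii where $r^2(|T|^2+W)\to0$.

Finally, set $Y=rf'/f$. Equation (5) gives $(r^2f'^2-d^2f^2)'=2r^2ff'(\Lambda+n^2)$. Hence, for any $M\ge0$,
$$Y(r)^2\ge d^2-Mr^2\qquad\text{if }\Lambda+n^2\ge-M\text{ on }[0,r]. \tag{8}$$

### 3.2 Small fluctuations

A point has zero capacity in the plane, so perturbations may be taken to vanish near the origin.

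Fluctuations of $\vec n$ perpendicular to $\vec n_0$ decouple. They are governed by $-\Delta+\beta\Lambda+f^2+\mu n^2$. This operator is nonnegative, because it annihilates $n>0$, or by minimality if $n\equiv0$. In the latter case it also governs the parallel fluctuations, which may then be ignored.

The remaining perturbations separate into the modes
$$\delta\phi=e^{id\theta}(u\cos k\theta+ifb\sin k\theta),\qquad \delta\vec n=v\cos k\theta\;\vec n_0,$$
and their rotated copies. Put $\zeta=(u,v)$. Using (5), the second variation is a positive multiple of
$$Q_k=\int\Big[\zeta\cdot\mathcal L\zeta+\frac{k^2|\zeta|^2}{r^2}+f^2b'^2+\frac{k^2f^2b^2}{r^2}+\frac{4kd\,fub}{r^2}\Big]r\,dr .$$
The same formula with $k=0$ describes the symmetric perturbations, and $Q_0\ge0$ by minimality.

For $\zeta=(A_1f',A_2n')$, equation (6) and integration by parts give
$$\int\zeta\cdot\mathcal L\zeta\,r\,dr=\int\Big[f'^2A_1'^2+n'^2A_2'^2+W_{fn}|f'n'|(A_1-A_2)^2-\frac{|\zeta|^2}{r^2}+\frac{2d^2u^2}{r^2Y}\Big]r\,dr. \tag{9}$$

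To eliminate $b$, take $0\le\eta\le\frac14$ and $\psi=1-\eta f^2$. Expanding $\int f^2(b'+k\psi b/r)^2r\,dr\ge0$ and using $1-\psi^2\ge\eta f^2$, we find
$$\int f^2\Big(b'^2+\frac{k^2b^2}{r^2}\Big)r\,dr\ \ge\ \int kf^2\big[2Y(1-2\eta f^2)+\eta kf^2\big]b^2\,\frac{dr}r .$$
Minimizing pointwise over $b$ then gives $Q_k\ge q_k(\zeta)$, where
$$q_k(\zeta)=\int\Big[|\zeta'|^2+W''(\zeta)+C_ku^2+\frac{k^2v^2}{r^2}\Big]r\,dr,$$
$$C_k=\frac{k^2+d^2}{r^2}-U_k,\qquad U_k=\frac{4kd^2}{r^2\,[2Y(1-2\eta f^2)+\eta kf^2]} .$$
Note that
$$0\le U_k\le(1+4\eta f^2)\frac{2kd^2}{r^2Y},\qquad U_k\le\frac{4d^2}{\eta f^2r^2}. \tag{10}$$

For $k=1$ and $\eta=0$, formula (9) shows that $q_1$ is a sum of squares. Thus $Q_1\ge0$. Moreover,
$$Q_k-Q_1=(k-1)\int\big[(k+1)(|\zeta|^2+f^2b^2)+4d\,fub\big]\frac{dr}r,$$
which is nonnegative for $k\ge2d-1$. Hence unit vortices are always stable. In general, only the splitting modes $2\le k\le2d-2$ remain.

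### 3.3 The size of the core

Suppose the second part of the theorem fails. Then there is a sequence of counterexamples with $(\beta,g,\mu)\to(\beta_0,g_0,0)$, and with $d\to\infty$ if $g_0>0$. We pass to subsequences freely, and all limits refer to this sequence. There are three cases:

- **I.** $d$ is fixed and $g_0=0$.
- **II.** $d\to\infty$ and $Pd^2\to\xi<\infty$.
- **III.** $Pd^2\to\infty$, and hence $d\to\infty$.

For a trial profile, take a wall of bounded width $L$ whose limiting energy is below a given $\sigma'>\sigma$. Multiply its second component by $(\beta_0\beta/\gamma)^{1/2}$, and start it at radius $\ell'$. If $g_0=0$, this profile has $S=O(\mu g)$, so $S^2/g\to0$. In every case we eventually have
$$I_\ell\le\sigma'(\ell'+L)+\tfrac12P\ell'^2-\tfrac12d^2\log(\ell'/\ell). \tag{11}$$
In cases I and II, the choice $\ell=\ell'=d^2$ shows that (4) holds uniformly.

In case III, take $\ell=\ell'=d/\sqrt{2P}$, which is $o(d^2)$. Equations (3), (7) and (11) give
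$$\frac1{2d^2}\int|T|^2r\,dr-\int_0^1t\log\frac{R(t)}\ell\,dt\le o(1).$$
On the other hand, (2) and (7) give $R(t)/\ell\le\max\{1,C\sqrt P/(1-t)\}$. The positive part of the logarithm therefore contributes $o(1)$. Consequently
$$\int|T|^2r\,dr=o(d^2),\qquad R(t)/\ell\to1\quad(0<t<1). \tag{12}$$

In all three cases $gd^2/R(t)^2\to0$. By (7), some $r\le R(t)$ has $S^2\le2gd^2/R(t)^2$. Monotonicity then gives $\beta n(0)^2\ge1-t^2-o(1)$. Since $t$ is arbitrary, (a) holds along the sequence.

We may now assume $d\ge2$.

### 3.4 Limiting profiles

This subsection concerns cases I and II. We first show that
$$\sup|\Lambda|\le C,\qquad B\equiv\sup\frac{d^2f^2}{r^2}\le C,\qquad B\to0\text{ in case II}. \tag{13}$$

From (5),
$$\frac g2\Delta\Lambda=(f^2+\beta^2n^2)\Lambda+K,\qquad K=f'^2+\beta n'^2+\frac{d^2f^2}{r^2}+(1+\beta)f^2n^2+\beta\mu n^4. \tag{14}$$
Since $K\ge0$ and $\Lambda\to0$ at infinity, the maximum principle gives $\Lambda\le0$. By (7),
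$$K\le C\big(d^2f^2/r^2+g\Lambda^2+f^2n^2+\mu\big). \tag{15}$$

Let $M=1+\sup|\Lambda|$. By (8), $f/r$ is nondecreasing while $Mr^2\le d^2-1$, so $B$ is attained where $Mr^2\ge d^2/2$. At that point either $f\le t$ or $r\ge R(t)$. Thus
$$B\le\max\{2Mt^2,\ C_t/d^2\}. \tag{16}$$
If $g_0>0$, then $M$ is obviously bounded, and (13) follows.

Suppose instead that $g_0=0$. For $r\ge R(t)$, (7) gives $|S'|\le C_t/\sqrt g$. A value $|S|=s$ at such a radius contributes at least $c_td^2s^3/\sqrt g$ to $\int Wr\,dr=d^2/4$. Hence $S\to0$ uniformly for $r\ge R(t)$. For $r\le R(t)$, monotonicity gives $S(R(t))-t^2\le S\le0$. So $\sup|S|\to0$, and $f^2+\beta^2n^2\ge c$.

Evaluating (14) at the minimum of $\Lambda$ now gives
$$M\le C(1+B)+CM\sup|S| .$$
Together with (16) for small $t$, this proves (13).

**The limit in case I.** By (5) and (13), the profiles converge in $C^1_{\rm loc}(0,\infty)$, and $\Lambda$ converges weakly-$*$ in $L^\infty$. The limit solves (5) with $\mu=0$, $\beta=\beta_0$ and $S=0$. Here $\Lambda$ is a bounded Lagrange multiplier. Differentiating the constraint twice gives $\Lambda=-K/(f^2+\beta^2n^2)$, so the limit is smooth. It has $f,n>0$ by the strong maximum principle, and it tends to $(1,0)$.

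**The limit in case II.** Put $R=R(1/2)$. By (2), (4) and (7), $R(t)-R$ is bounded for each $t$. The profiles shifted by $R$ therefore converge in $C^1_{\rm loc}(\mathbb R)$ to a monotone wall of finite energy joining the two phases.

The wall solves the one-dimensional form of (5), with the constraint $S=0$ if $g_0=0$. It has $f,n>0$ and the first integral $|T|^2=2W$. Also $f'>0>n'$. This follows from the maximum principle if $g_0>0$, and from the first integral if $g_0=0$.

Let $R/d^2\to\rho$, and let $\sigma_w\ge\sigma$ be the energy of the wall. Split the first integral in (3) into the window $|r-R|\le L$ and its complement. Use $W\ge P$ for $r<R-L$, and apply Fatou's lemma to the logarithm. Letting $L\to\infty$ gives
$$\liminf I_{d^2}/d^2\ \ge\ \sigma_w\rho+\tfrac12\xi\rho^2-\tfrac12\log\rho+\tfrac12e,$$
where
$$e=\lim_{L\to\infty}\limsup\ d^{-2}\int_{|r-R|>L}|T|^2r\,dr .$$
Here we work along a subsequence on which $I_{d^2}/d^2$ converges. By (11), its limit is at most the minimum over $\rho$ of $\sigma\rho+\frac12\xi\rho^2-\frac12\log\rho$. Hence $\sigma_w=\sigma$, $e=0$ and $\sigma\rho+\xi\rho^2=\frac12$.

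In the variable $r/R$, therefore, the measure $d^{-2}|T|^2r\,dr$ concentrates at $1$. Its mass $\omega=\sigma\rho$ satisfies
$$\omega+\frac\xi{\sigma^2}\,\omega^2=\frac12,\qquad\text{so that}\qquad \omega\gtrless\tfrac13\iff\xi\lessgtr\tfrac32\sigma^2. \tag{17}$$
By (12), the same concentration holds in case III with $\omega=0$.

**Localization of the fluctuations.** Fix $\eta>0$. Let $J=[0,L]$ in case I and $J=[R-L,R+L]$ in case II. For large $L$, convergence and monotonicity show that $(f,n)$ is eventually as close as we please to one of the two phases outside $J$.

The multiplier $\Lambda$ is also small there. This is immediate if $g_0>0$. If $g_0=0$, compare $-\Lambda$ in (14), on the unit disc about $x_0$, with a constant plus $M|x-x_0|^2$. This gives $|\Lambda(x_0)|\le C(\sup K+gM)$, with the supremum taken over the disc, and that is small by (15).

It follows from (1) that $W''(\zeta)\ge c|\zeta|^2$ outside $J$. In case II we also have $\Lambda+n^2>0$ for $r\le R-L$.

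We next bound $C_k$ from below, for $k\le2d$.

- In case I, (8), (10) and $f^2\le Cr^2$ give $C_k\ge(k-d)^2/r^2-C$ near the origin. Elsewhere the second bound in (10) gives $C_k\ge-C/r^2$.
- In case II, (8) gives $Y\ge d$ for $r\le R-L$, so $C_k\ge-16\eta B$ there. For $r\ge R-L$, $f$ is bounded below, so $C_k\ge-Cd^2/R^2$. Thus $C_k\ge-o(1)$ uniformly in $r$ and $k$.

Write $\|\zeta\|^2=\int(|\zeta'|^2+|\zeta|^2)r\,dr$. After enlarging $L$ in case I, we obtain
$$q_k(\zeta)\ge c\|\zeta\|^2+\int_J\Big[\frac2g(fu+\beta nv)^2-C|\zeta|^2\Big]r\,dr, \tag{18}$$
and the integrand of $q_k$ is nonnegative outside $J$.

Suppose now that nonzero functions $\zeta$ satisfy $q_k(\zeta)\le o(1)\|\zeta\|^2$ along the sequence. Normalize $\|\zeta\|^2$ to $1$ in case I. In case II normalize it to $R$ and shift by $R$. We claim:

> **(L)** A subsequence has a nonzero weak limit in $H^1$, on which the limiting quadratic form is $\le0$. If $g_0=0$, this limit is tangent to the ellipse: $fu+\beta_0nv=0$.

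In case II the limiting form is $\int[|\zeta'|^2+W''(\zeta)]\,dx$. When $g_0=0$, the first term of (1) is omitted.

Indeed, (18) keeps a fixed fraction of the norm in $L^2(J)$, where the convergence is strong. It also forces tangency on every bounded window. On such a window we pass to the limit using weak lower semicontinuity, weak-$*$ convergence of $\Lambda$, and Fatou's lemma for the centrifugal terms. The nonnegative remainder is discarded, and the window is then enlarged. This proves (L).

### 3.5 Fixed winding number

In case I we have $d_*\to\infty$, so we must prove stability. We may fix $k$. Until the last paragraph of this subsection we work with the limiting profile, for which $W=f^2n^2/2$, and we write $\beta$ for $\beta_0$.

Let a dot denote $d/ds$, where $s=\log r$. Define
$$p=r^2|T|^2,\qquad \tau=d^2f^2,\qquad w=2r^2W,\qquad h=p-w .$$
Passing to the limit in (7) gives
$$\dot h=\dot\tau-2w,\qquad h\ge-d^2(1-f^2). \tag{19}$$

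**The ratio $Z=p/w$ satisfies $\inf Z>\frac12$.** By (8), $h>0$ near the origin. By (19), $Z\ge1-\beta d^2/r^2f^2$, so $\liminf_{r\to\infty}Z\ge1$. It remains to show that $Z>\frac12$ at every point.

Write $f=\sin\Theta$ and $n=\cos\Theta/\sqrt\beta$, and put
$$G=\cos^2\Theta+\beta^{-1}\sin^2\Theta,\qquad X=r/\sqrt\beta .$$
Then $w=X^2\sin^2\Theta\cos^2\Theta$ and $p=G\dot\Theta^2$, with $\dot\Theta\ge0$. Hence
$$\dot h=2w\Big(\frac{d^2}X\sqrt{\frac ZG}-1\Big),\qquad \dot w=2w\Big(1+X\cos2\Theta\sqrt{\frac ZG}\Big). \tag{20}$$
If $h$ never vanishes we are done. Otherwise, at its first zero $r_1$ we have $Z=1$ and $\dot h\le0$. Thus $X\sqrt G\ge d^2$ at $r_1$.

If $\beta\le1$, then $X\sqrt G$ is increasing. By (20), a negative value of $h$ beyond $r_1$ would continue to decrease. This contradicts $\liminf_{r\to\infty}h\ge0$, so $Z\ge1$.

If $\beta>1$, then $G\le1$, so $X\ge d^2$ for $r\ge r_1$. At a first point where $Z=\frac12$ we would have $\dot h+\dot w/2\le0$. By (20) this reads
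$$\frac{2d^2}X+X\cos2\Theta\le\sqrt{2G}\le\sqrt2 .$$
At the same point (19) gives $X^2\sin^2\Theta\le2d^2$. The left side is then at least $X-2d^2/X\ge d^2-2\ge2$, a contradiction. This proves the bound on $Z$.

**The sum of squares.** Since $T\ne0$, every tangent perturbation has the form $\zeta=r\,a(s)\,T$. In the constrained problem, (6) acquires only a term proportional to the normal vector $(f,\beta n)$. Formula (9) therefore holds with $A_1=A_2=ra$. For compactly supported $a$ and $\eta=0$, it gives
$$q_k=\int\big[p(\dot a+a)^2+(k^2-1)pa^2-(k-1)\dot\tau a^2\big]ds .$$
Insert $p=h+w$ and $\dot\tau=\dot h+2w$, and integrate the $\dot h$ term by parts. The result is
$$\boxed{\;q_k=\int\Big[h\,(\dot a+ka)^2+w\,(\dot a+a)^2+(k-1)^2w\,a^2\Big]ds\;} \tag{21}$$
Now $(\dot a+ka)^2\le2[(\dot a+a)^2+(k-1)^2a^2]$, and $w+2h=(2Z-1)w$. For $k\ge2$ it follows that $q_k\ge c\int wa^2ds$.

By (10), taking $\eta>0$ lowers $q_k$ by at most $4\eta k\int f^2\dot\tau a^2ds$. The ratio
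$$\frac{f^2\dot\tau}w=\frac{2\beta d^2|n'|}{rn}$$
is bounded. To see this, note that $n>0$ and $|\Delta n|\le Cn$. Integration gives $|n'|\le Crn$ for $r\le1$. For $r\ge1$, the Harnack and interior gradient estimates give $|n'|\le Cn$.

We may therefore fix $\eta>0$ so that $q_k\ge c\int wa^2ds$ still holds. This inequality extends to every tangent $\zeta\in H^1$ with $q_k(\zeta)<\infty$. One uses an ordinary cutoff at infinity and a logarithmic cutoff at the origin, where the error is controlled by Hardy's inequality $\int_0^{1/2}|\zeta|^2dr/(r\log^2r)<\infty$.

The limiting form is thus strictly positive. If the vortices of our sequence were unstable in mode $k$, (L) would contradict this. Case I is impossible.

### 3.6 Large winding number

In cases II and III, (17) shows that $d\le(1-\varepsilon)d_*$ implies $\omega>\frac13$, while $d\ge(1+\varepsilon)d_*$ implies $\omega<\frac13$.

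**Instability for $\omega<\frac13$.** Put $z=r/R$, and take
$$\zeta=R\,a(z)\,T,\qquad b=d\,b_0(z).$$
Here $a$ and $b_0$ are smooth and compactly supported in $(0,\infty)$, with $a=1$ near $z=1$. The function $f^2$ tends to the unit step at $z=1$, and the kinetic energy concentrates there. Equation (9) gives
$$\frac{Q_2}{d^2}\longrightarrow3\omega+1+4b_0(1)+\int_1^\infty\Big(b_0'^2+\frac{4b_0^2}{z^2}\Big)z\,dz .$$
Let $b_0$ approximate $-z^{-2}$ on $[1,\infty)$. The right side then approaches $3\omega-1<0$. The vortices are eventually unstable, as (c) asserts.

**Stability for $\omega>\frac13$.** We are now in case II. Fix $0<\eta\le\frac14$ so small that
$$(k^2-1)\omega-(k-1)-4\eta k\ge ck^2\qquad\text{for all }k\ge2. \tag{22}$$
This is possible because $k-1\le(k^2-1)/3$. All estimates below are uniform for $2\le k\le2d-2$.

*First, perturbations which do not move the wall are costly:*
$$q_k(\zeta)\ge c\|\zeta\|^2\qquad\text{if }u(R)=0. \tag{23}$$
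Otherwise (L) would give a nonzero $\zeta\in H^1(\mathbb R)$ with $u(0)=0$, on which the wall's quadratic form is nonpositive. By the one-dimensional version of (9), that form is
$$\int\big[f'^2A_1'^2+n'^2A_2'^2+W_{fn}|f'n'|(A_1-A_2)^2\big]dx$$
if $g_0>0$. If $g_0=0$ it is $\int|T|^2A'^2dx$, with $\zeta=AT$. In either case $\zeta$ must be a constant multiple of $T$. Since $f'(0)>0$ and $u(0)=0$, it vanishes, a contradiction.

*Second, we estimate the displacement mode.* Let $\chi$ be a fixed smooth function of $r/R$, rising from $0$ at $r=R/4$ to $1$ at $r=R/2$. Then $\chi T\in H^1$, by (5), (7) and the bound $|\nabla W|^2\le CW$ for each fixed set of couplings.

By (6) and (10), the operator associated with $q_k$ maps $T$ to
$$F=\frac{k^2-1}{r^2}\,T+\Big(\vartheta\,\frac{2d^2f}{r^3},0\Big),\qquad 1-k(1+4\eta)\le\vartheta(r)\le1 .$$
Integration by parts gives
$$q_k(\chi T)=\int\big[\chi^2T\cdot F+\chi'^2|T|^2\big]r\,dr .$$
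By concentration, $\int\chi^2|T|^2dr/r=(\omega+o(1))d^2/R^2$ and $\int\chi^2(f^2)'dr/r^2=(1+o(1))/R^2$. Since $d^2$ is comparable to $R$, (22) yields
$$q_k(\chi T)\ge ck^2/R. \tag{24}$$

*Third, the coupling between the two is negligible.* The associated bilinear form is
$$q_k(\chi T,\zeta)=\int\big[\chi F\cdot\zeta+(\Delta\chi)\,T\cdot\zeta+2\chi'T\cdot\zeta'\big]r\,dr .$$
Using $\int|T|^2r\,dr\le CR$ and $k^2\le4d^2\le CR$, we find
$$\int\chi^2|F|^2r\,dr\le\frac{Ck^4}{R^3}+\frac{Ck^2d^4}{R^4}\le\frac{Ck^2}{R^2}.$$
Also $\int_{R/4}^{R/2}|T|^2r\,dr=o(R)$, because $e=0$. Hence
$$|q_k(\chi T,\zeta)|\le o(1)\,kR^{-1/2}\|\zeta\|. \tag{25}$$

Any perturbation can be written as $A\chi T+\zeta$, with $A$ constant and with the first component of $\zeta$ vanishing at $R$. By (23)–(25),
$$q_k(A\chi T+\zeta)\ge\frac{cA^2k^2}R-o(1)\frac{|A|k}{\sqrt R}\|\zeta\|+c\|\zeta\|^2\ge0$$
for all sufficiently late members of the sequence. These vortices are stable, as (b) asserts.

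No sequence of counterexamples exists, and the theorem is proved. ∎

### 3.7 Outlook

Several questions remain. The theorem concerns the second variation, and the multiply wound vortices are at best metastable: widely separated unit vortices have lower energy in a large sample. The height of the barrier is not determined here. The argument also gives no explicit value of $\kappa$, and it does not decide the windings in the narrow band around $d_*$. The effect of a dynamical gauge field on $d_*$ is a further natural problem.

The result carries over to another soliton suggested in [3]. In a strictly easy-plane antiferromagnet, $\vec n$ has two components, and the energy keeps its form when the two order parameters are exchanged. The number of components of the core field played no role above. Just on the antiferromagnetic side of the phase boundary, there are therefore stable multiply wound magnetic vortices with superconducting cores, obeying the same law for the critical winding number.

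## References

1. S.-C. Zhang, Science **275**, 1089 (1997).
2. D. P. Arovas, A. J. Berlinsky, C. Kallin and S.-C. Zhang, Phys. Rev. Lett. **79**, 2871 (1997).
3. R. MacKenzie and J. M. Cline, cond-mat/9905287.
4. S. Alama, L. Bronsard and T. Giorgi, math/9903127; see also S. Alama, A. J. Berlinsky, L. Bronsard and T. Giorgi, Phys. Rev. B **60**, 6901 (1999).
5. R. Ignat and L. Nguyen, arXiv:2111.07669.
6. Yu. N. Ovchinnikov and I. M. Sigal, CRM Proc. Lecture Notes **12**, 199 (1997).
7. Y. Liu and L. Zhao, arXiv:2612.09577.
8. M. Juneau, R. MacKenzie, M.-A. Vachon and J. M. Cline, cond-mat/0106172.
9. P. Forgács and Á. Lukács, arXiv:1603.03291 and arXiv:1608.00021.
10. S. Patrick, A. Gupta, R. Gregory and C. F. Barenghi, arXiv:2304.11638; R. Doran and K. E. Wilson, arXiv:2604.24511.
11. V. P. Ruban, arXiv:2103.09466.
12. P. Mironescu, J. Funct. Anal. **130**, 334 (1995); M. del Pino, P. Felmer and M. Kowalczyk, Int. Math. Res. Not. **2004**, 1511.
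13. L. Modica, Arch. Rational Mech. Anal. **98**, 123 (1987).
14. F. Bethuel, H. Brezis and F. Hélein, Calc. Var. **1**, 123 (1993).
15. E. H. Lieb and M. Loss, *Analysis*, 2nd ed. (AMS, 2001), Chapters 3 and 7.
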